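\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\sa{\mathsf{a}}
\def\tb{\mathsf{b}}
\def\ps{\mathsf{p}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
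\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Andersen--Masbaum--Ueno conjecture for $\SU(n)$ on the one-holed torus via compactified Ruijsenaars--Schneider systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Andersen, Masbaum and Ueno conjectured that a pseudo-Anosov mapping class has infinite order in the quantum $\SU(n)$ representations at all sufficiently large levels. We prove this for the one-holed torus and every $n\geq2$, and we recover the stretch factor from a limit of eigenvalues. For a word of length $\ell$ in the standard Dehn twists, every level above $C_n\ell(\log\ell)^2$ works, which is optimal up to the logarithmic factor. There is also a threshold that depends only on $n$ and the largest twist exponent. The proof places the relevant representations and their Galois conjugates in one algebraic family of compactified Ruijsenaars--Schneider lattice models, and follows this family to a point where the particles do not interact.
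\end{abstract}

\section{Introduction}\label{sec:intro}
The Witten--Reshetikhin--Turaev theory for $\SU(n)$ provides, at every level $k$, finite-dimensional projective representations of the mapping class groups of surfaces with labelled boundary; see, e.g., \cite{Tur}. Dehn twists have finite order in these quantum representations. Andersen, Masbaum and Ueno \cite[Conjecture 2.4]{AMU} conjectured that a pseudo-Anosov class, in contrast, has infinite order at all but finitely many levels. Here the surface has negative Euler characteristic, and the boundary labels may be chosen at each level. They also asked whether the stretch factor can be computed from the representations \cite[Question 1.1]{AMU}. In this paper, we prove the conjecture and answer the question for the one-holed torus and every $n\geq2$.

The mapping class group $\Gamma$ of the one-holed torus is generated by two Dehn twists $\sa,\tb$, subject to $\sa\tb\sa=\tb\sa\tb$. Its action on homology is the homomorphism $\phi\mapsto\bar\phi$ onto $\SL_2(\Z)$ given by
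\begin{equation}\label{ab}
\bar\sa=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
\bar\tb=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
A class $\phi$ is pseudo-Anosov precisely when $|\tr\bar\phi|>2$. Its stretch factor $\dil(\phi)>2$ is then the spectral radius of $\bar\phi$. Up to conjugation and a central factor, such a class has the form
\begin{equation}\label{normal}
\sa^{-i_1}\tb^{j_1}\cdots\sa^{-i_s}\tb^{j_s},\qquad s\geq1,
\end{equation}
with positive integers $i_1,j_1,\dots,i_s,j_s$, which we call its twist exponents.

We show that a pseudo-Anosov word of length $\ell$ has infinite order at every level
$$
k\geq C_n\,\ell(\log\ell)^2,
$$
for an explicit boundary label that does not depend on the word. No bound of size $o(\ell)$ is possible. We also show that a single threshold serves all classes with bounded twist exponents, however long they are. Finally, a fixed power of $\dil(\phi)$ is obtained as a limit of ratios of eigenvalues. The precise statements are collected in Theorem~\ref{thm}, and Corollary~\ref{cor} gives consequences for surfaces of any positive genus.

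The four-holed sphere was treated in \cite{AMU}. Egsgaard and J{\o}rgensen \cite{EJ} and Santharoubane \cite{San17} obtained further classes in genus zero, in the former case for all $n$. In positive genus, the results known to us concern rank one. Santharoubane \cite{San12}, extending unpublished work of Masbaum, proved the conjecture for the one-holed torus in the $\mathrm{SO}(3)$ theory, which corresponds to $n=2$ and odd $k$. This is the closest earlier result. Families of examples in higher genus are due to March\'e and Santharoubane \cite{MS} and to Detcherry and Kalfagianni \cite{DK}. Recently, Detcherry \cite{Det} treated the derived subgroup of the Johnson kernel at roots of unity of prime order. As far as we know, the conjecture had not been established for any surface of positive genus when $n\geq3$. The even levels and the two bounds above appear to be new also for $n=2$.

Our starting point is the quantisation of the compactified trigonometric Ruijsenaars--Schneider system. Let $\alpha$ be its scale parameter and $g$ its coupling. G\"orbe and Halln\"as \cite{GH}, generalising the case $p=1$ of van Diejen and Vinet \cite{vDV}, worked under the quantisation condition
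\begin{equation}\label{quant}
\frac{2\pi}{\alpha}p-ng=M,\qquad \gcd(n,p)=1,
\end{equation}
with $M$ a non-zero integer. Their key observation is that, for every such $p$, the coefficients of the Hamiltonians vanish exactly on the steps that leave a lattice simplex of size $|M|$. The resulting finite matrices are diagonalised by a self-dual matrix of Macdonald polynomials. For a positive integer $g$ and $\alpha=2\pi/(k+n)$, Kirillov \cite{Kir} had identified this matrix with the $S$-matrix of a one-holed torus. Now a Galois conjugate of Kirillov's matrix has $\alpha=2\pi p/(k+n)$, so it satisfies \eqref{quant} with the same $M$ and a different $p$. By varying $p$, we can therefore place infinitely many levels, together with a dense set of their Galois conjugates, on one circle of models of fixed dimension. On the arcs where the positivity results of \cite{GH} apply, the Dehn twists act unitarily and no growth is visible. We keep the truncation and the self-duality, leave these arcs, and go to a point of the circle where $e^{\mathrm{i}\alpha g}=1$.

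The plan of approaching a homological representation through Galois conjugates is that of \cite{AMU,San12}. Deformations of Verlinde algebras to generic $q$ go back to Cherednik's perfect representations \cite{Che03,Che04}, and their rational degenerations carry an action of $\SL_2(\C)$ \cite{BEG}. The difficulty in our setting is that the matrices may have poles at the limit point, and that this point is in general a root of unity at which $q\neq1$. In rank one the limit was found by explicit calculation \cite{San12}. We do not compute it. Instead, we show that the algebra of observables degenerates to a quotient of the $S_n$-invariant part of a quantum torus, and that this quotient is too large for the modular group to act on it through a finite group.

Section~\ref{sec:model} constructs the family of lattice models and relates it to the quantum representations. Section~\ref{sec:pA} analyses the limit and proves the main theorem. Section~\ref{sec:discussion} lists some questions that remain open.

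\medskip

\textit{Note.} Orders of elements are always taken in the projective linear group. We write $\Ad F$ for the map $x\mapsto FxF^{-1}$. For a complex matrix $F$, the spectral radius of $\Ad F$ is the ratio of the largest to the smallest modulus of an eigenvalue of $F$. It equals $1$ if $F$ has finite order.

\section{The lattice model}\label{sec:model}
In this section, we fix integers $n\geq2$ and $M\geq1$ and set up the lattice model over a field of rational functions. We then recover quantum representations by specialisation.

\subsection{Weights and parameters}
Let $E=\{x\in\R^n\mid x_1+\dots+x_n=0\}$, with the usual inner product, and let $\eps_1,\dots,\eps_n$ be the orthogonal projections of the standard basis onto $E$. They span the weight lattice $\Lambda$ of $A_{n-1}$ and satisfy $\langle\eps_i,\eps_j\rangle=\delta_{ij}-1/n$. For $J\subset\{1,\dots,n\}$ we put $\eps_J=\sum_{j\in J}\eps_j$. The fundamental weights are $\omega_r=\eps_{\{1,\dots,r\}}$, $r=1,\dots,n-1$, and their sum $\rho$ has coordinates $\rho_j=(n+1-2j)/2$. To $\mu\in\Lambda$ we attach the integers
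$$
m_l(\mu)=\mu_l-\mu_{l+1}\quad(1\leq l<n),\qquad m_n(\mu)=M-\mu_1+\mu_n .
$$
The lattice simplex and its cardinality are
$$
\Lambda_M^+=\{\mu\in\Lambda\mid m_l(\mu)\geq0,\ l=1,\dots,n\},\qquad N=\binom{M+n-1}{n-1}.
$$

We work over $\K=\C(z)$, with parameters
\begin{equation}\label{curve}
q^{1/2n}=z,\qquad t^{1/2}=\eta z^{-M},\qquad \eta=e^{\pi\mathrm{i}/n}.
\end{equation}
For $q=e^{\mathrm{i}\alpha}$ and $t=e^{\mathrm{i}\alpha g}$, this is the exponential form of \eqref{quant} with $p\equiv1\pmod{2n}$. In particular, $t^nq^M=1$.

Let $\K[\Lambda]$ be the group algebra, with basis $X^a$ ($a\in\Lambda$), and put $X_j=X^{\eps_j}$. Its symmetric part $\K[\Lambda]^{S_n}$ is the polynomial algebra in
$$
e_r=\sum_{|J|=r}X^{\eps_J},\qquad r=1,\dots,n-1.
$$
For $\mu\in\Lambda$ we define a point $\xi_\mu$ by $X^a(\xi_\mu)=q^{\langle a,\mu\rangle}t^{\langle a,\rho\rangle}$. Explicitly,
\begin{equation}\label{coords}
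X_j(\xi_\mu)=\eta^{n+1-2j}z^{2n\mu_j-M(n+1-2j)}.
\end{equation}
The $n$ constants $\eta^{n+1-2j}$ are distinct. Hence the unordered collection of the coordinates \eqref{coords} determines their order, and then determines $\mu$. In other words,
\begin{equation}\label{sep}
e_r(\xi_\lambda)=e_r(\xi_\mu)\ \text{ for all }r\quad\Longrightarrow\quad\lambda=\mu .
\end{equation}

\subsection{The truncated difference operators}
For $b\in\Lambda$, let $\Theta^b$ be the shift $X^a\mapsto q^{\langle a,b\rangle}X^a$, so that $(\Theta^bf)(\xi_\mu)=f(\xi_{\mu+b})$. The Macdonald--Ruijsenaars operators on $\K[\Lambda]^{S_n}$ are
$$
D_r=\sum_{|J|=r}V_J\,\Theta^{\eps_J},\qquad
V_J=\prod_{j\in J,\ l\notin J}\frac{t^{1/2}X_j-t^{-1/2}X_l}{X_j-X_l},\qquad r=1,\dots,n-1 .
$$
The following is the algebraic part of \cite[Lemma 2]{GH}.

\begin{lemma}\label{lem:trunc}
For $\mu\in\Lambda_M^+$, the value $V_J(\xi_\mu)\in\K$ is well defined. It is zero if and only if $\mu+\eps_J\notin\Lambda_M^+$.
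\end{lemma}

\begin{proof}
The denominators are non-zero by \eqref{coords}. A numerator vanishes when $X_l=tX_j$ at $\xi_\mu$. Comparing the constants in \eqref{coords}, we see that this forces $j\equiv l+1\pmod n$. With indices read modulo $n$, the relation $t^nq^M=1$ gives
$$
X_l(\xi_\mu)/X_{l+1}(\xi_\mu)=tq^{m_l(\mu)},\qquad l=1,\dots,n.
$$
Thus $V_J(\xi_\mu)=0$ exactly when $m_l(\mu)=0$ for some $l\notin J$ with $l+1\in J$. On the other hand, adding $\eps_J$ to $\mu$ lowers $m_l$ by one for these $l$, and lowers no other $m_l$.
\end{proof}

Let $\cA$ be the $\K$-algebra of operators on $\K[\Lambda]^{S_n}$ generated by the $D_r$ and the multiplications by the $e_r$. Let $\cV$ be the $N$-dimensional space of functions $\Lambda_M^+\to\K$. By \eqref{sep}, the restriction map
\begin{equation}\label{res}
\K[\Lambda]^{S_n}\to\cV,\qquad f\mapsto\big(f(\xi_\mu)\big)_{\mu\in\Lambda_M^+},
\end{equation}
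is surjective. By Lemma~\ref{lem:trunc}, its kernel is stable under $\cA$. We thus obtain a representation $\pi\colon\cA\to\End(\cV)$.

\begin{lemma}\label{lem:onto}
We have $\pi(\cA)=\End(\cV)$.
\end{lemma}

\begin{proof}
The image contains all diagonal matrices. Multiplying $\pi(D_r)$ on both sides by diagonal matrix units and using Lemma~\ref{lem:trunc}, we obtain the matrix unit in position $(\mu,\mu+\eps_J)$ whenever both weights lie in $\Lambda_M^+$. The steps $\eps_J$ include all $\pm\omega_r$, and these connect every point of $\Lambda_M^+$ to $0$ within $\Lambda_M^+$.
\end{proof}

\subsection{A self-dual eigenbasis}
We recall some facts from \cite[Chapter VI, Sections 3--6]{Mac}, treating $q$ and $t$ for the moment as independent. For dominant $\lambda$, the Macdonald polynomial $P_\lambda$ equals the orbit sum of $X^\lambda$ plus a combination of orbit sums of dominant weights $\mu\prec\lambda$. It satisfies
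\begin{gather}
D_rP_\lambda=e_r(\xi_\lambda)P_\lambda,\qquad
P_\lambda(\xi_\mu)P_\mu(\xi_0)=P_\mu(\xi_\lambda)P_\lambda(\xi_0),\label{mac}\\
P_\lambda(\xi_0)=t^{-\langle\lambda,\rho\rangle}\prod_{i<j}\ \prod_{s=0}^{\lambda_i-\lambda_j-1}
\frac{1-q^st^{j-i+1}}{1-q^st^{j-i}}.\label{eval}
\end{gather}
Its coefficients are regular at any parameter value where the $e_r$ separate $\xi_\lambda$ from all $\xi_\mu$ with $\mu\prec\lambda$ dominant. Indeed, $P_\lambda$ is obtained from the orbit sum of $X^\lambda$ by applying, for each such $\mu$, an operator $(D_r-e_r(\xi_\mu))/(e_r(\xi_\lambda)-e_r(\xi_\mu))$ with a suitable $r$. If $\lambda\in\Lambda_M^+$, then all these $\mu$ lie in $\Lambda_M^+$ as well.

By \eqref{sep}, the $P_\lambda$ specialise to the parameters \eqref{curve}. For $1\leq d\leq n$, the equality $q^st^d=1$ holds in $\K$ only when $(s,d)=(M,n)$. Hence \eqref{eval} is finite and non-zero for $\lambda\in\Lambda_M^+$, and we can define
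$$
\Psi_{\mu\lambda}=P_\lambda(\xi_\mu)/P_\lambda(\xi_0),\qquad\lambda,\mu\in\Lambda_M^+.
$$
The columns of $\Psi$ are non-zero, since $\Psi_{0\lambda}=1$. They are joint eigenvectors of the $\pi(D_r)$ with distinct joint eigenvalues. Therefore $\Psi$ is invertible, and \eqref{mac} yields
\begin{equation}\label{Psi}
\Psi^{\mathsf T}=\Psi,\qquad \pi(D_r)=\Psi\,\pi(e_r)\,\Psi^{-1}.
\end{equation}

The Gaussian and its dual are the matrices
$$
G=\diag\big(q^{\langle\mu,\mu\rangle/2}t^{\langle\mu,\rho\rangle}\big)_{\mu\in\Lambda_M^+},\qquad G'=\Psi G\Psi^{-1}.
$$
Their entries lie in $\Q(\eta)(z)$. Given a word $\phi$ in $\sa^{\pm1},\tb^{\pm1}$, we write $G_\phi$ for the matrix obtained by substituting $G$ for $\sa$ and $G'$ for $\tb$.

\subsection{The quantum representations}\label{subsec:quantum}
Let $k\geq M$ be a level with $k\equiv M\pmod n$, and put
$$
\kappa=k+n=ng+M,\qquad \zeta_k=e^{\pi\mathrm{i}/n\kappa},
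$$
so that $g$ is a positive integer. Since $\zeta_k^\kappa=\eta$, the parameters \eqref{curve} at $z=\zeta_k$ are $q=e^{2\pi\mathrm{i}/\kappa}$ and $t^{1/2}=q^{g/2}$. We denote by $Q_k$ the level $k$ quantum $\SU(n)$ representation of $\Gamma$ with boundary label
$$
(k-M)\omega_1=n(g-1)\omega_1 .
$$
In it, $\sa$ and $\tb$ act by $T$ and $STS^{-1}$, where $S$ and $T$ are the invertible modular matrices of the labelled torus. Kirillov \cite[Section 5]{Kir} proved that the representation space has a basis indexed by $\Lambda_M^+$ in which
\begin{equation}\label{kir}
T_{\lambda\mu}=c\,\delta_{\lambda\mu}\,q^{\langle\lambda+g\rho,\lambda+g\rho\rangle/2},\qquad
S_{\lambda\mu}=d_\lambda P_\mu(\xi_\lambda^{-1}),
\end{equation}
with non-zero constants $c,d_\lambda$ and with these values of $q,t$. (His $k$ and $K$ are our $g$ and $M$.) We introduce the set
$$
\Omega_k=\{\zeta_k^p\mid p\equiv1\ (\mathrm{mod}\ 2n),\ \gcd(p,\kappa)=1\}.
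$$

\begin{proposition}\label{prop:spec}
The matrices $G^{\pm1}$ and $G'^{\pm1}$ are regular at every $\zeta\in\Omega_k$, and $\phi\mapsto G_\phi(\zeta)$ is a projective representation of $\Gamma$. It is isomorphic to $Q_k$ for $\zeta=\zeta_k$, and the other points of $\Omega_k$ give Galois conjugates. In particular, $G_\phi(\zeta)$ and $Q_k(\phi)$ have the same order.
\end{proposition}

\begin{proof}
For $\mu\in\Lambda_M^+$, the vectors $(\mu+g\rho)/\kappa$ are distinct points of the open fundamental alcove. Hence the $e_r$ separate the $\xi_\mu$ at $z=\zeta_k$. The polynomials $P_\lambda$, $\lambda\in\Lambda_M^+$, are thus regular there as functions of both parameters, and their specialisation is unambiguous. Each factor in \eqref{eval} has the form $1-q^m$ with $0<m\leq M-1+ng<\kappa$, and so is non-zero. It follows that $\Psi$ is regular at $\zeta_k$.

We have $P_\mu(\xi_\lambda^{-1})=P_{\mu^*}(\xi_\lambda)$, where $\mu^*=(-\mu_n,\dots,-\mu_1)$. Thus \eqref{kir} reads $S=\Delta\Psi(\zeta_k)\Delta'C$, with invertible diagonal matrices $\Delta,\Delta'$ and the permutation matrix $C$ of $\mu\mapsto\mu^*$. In particular, $\Psi(\zeta_k)$ is invertible. Moreover, $T$ is proportional to $G(\zeta_k)$, which commutes with $\Delta$, $\Delta'$ and $C$. Up to scalars, we obtain
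$$
T=\Delta G(\zeta_k)\Delta^{-1},\qquad STS^{-1}=\Delta G'(\zeta_k)\Delta^{-1}.
$$
Finally, for $p$ as in the definition of $\Omega_k$, the automorphism $\zeta_k\mapsto\zeta_k^p$ of $\Q(\zeta_k)$ fixes $\eta$. It therefore carries the values of our matrices at $\zeta_k$ to their values at $\zeta_k^p$.
\end{proof}

\begin{lemma}\label{lem:dense}
Every point of the unit circle lies within arc distance $c_0(\log\kappa)^2/\kappa$ of $\Omega_k$, where $c_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $p=1+2nj$ we have $\zeta_k^p=\zeta_ke^{2\pi\mathrm{i}j/\kappa}$. Let $\kappa'$ be the product of the primes that divide $\kappa$ but not $2n$, and let $j_0$ be an inverse of $2n$ modulo $\kappa'$. Then $\gcd(p,\kappa)=1$ if and only if $\gcd(j+j_0,\kappa')=1$. By Iwaniec's bound for the Jacobsthal function \cite{Iwa}, consecutive integers coprime to $\kappa'$ differ by $O((\log\kappa)^2)$.
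\end{proof}

\section{Pseudo-Anosov classes}\label{sec:pA}
We now study the operators $\Ad G_\phi$. We first show that they can be specialised at every $z\in\C^\times$, even at a pole of $G'$. We then describe one such specialisation and deduce the main theorem.

\subsection{The double affine Hecke algebra}
Let $\cO$ be a ring with $\C[z^{\pm1}]\subset\cO\subset\K$. Let $\cH_\cO$ be the double affine Hecke algebra of type $A_{n-1}$ over $\cO$, with both lattices equal to $\Lambda$ and with parameters \eqref{curve}. We use the following results of Cherednik \cite[Sections 3.2--3.3]{Che05}; see also \cite[Section 1]{Che04}.

\begin{enumerate}
\item[(H1)] $\cH_\cO$ is free over $\cO$ with basis $X^aT_uY^b$, where $a,b\in\Lambda$ and $u\in S_n$. The $T_u$ form the standard basis of the finite Hecke algebra generated by $T_1,\dots,T_{n-1}$.

\item[(H2)] $\cH_\cO$ acts on $\cO[\Lambda]$, with $X^a$ acting by multiplication. The action is faithful, since $q$ is not a root of unity. A polynomial $f$ is symmetric if and only if $T_if=t^{1/2}f$ for all $i$. The elements $e_r(X)$ and $e_r(Y^{-1})$ commute with the $T_i$, and $e_r(Y^{-1})$ acts on symmetric polynomials as $D_r$.

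\item[(H3)] There is an $\cO$-linear anti-involution $*$ that fixes the $T_i$ and exchanges $X^a$ with $Y^{-a}$. There is an $\cO$-linear automorphism $\tau$ that fixes the $T_i$ and $X^a$ and satisfies $\tau(Y^{\omega_r})=q^{-\langle\omega_r,\omega_r\rangle/2}X^{\omega_r}Y^{\omega_r}$. It is formal conjugation by the Gaussian, so that $\tau^{\pm1}(e_r(Y^{-1}))$ acts on symmetric polynomials as
\begin{equation}\label{tauD}
q^{\mp\langle\omega_r,\omega_r\rangle/2}\sum_{|J|=r}X^{\mp\eps_J}V_J\,\Theta^{\eps_J}.
\end{equation}

\item[(H4)] At $t^{1/2}=1$ the algebra specialises to $\cT\rtimes S_n$. Here $\cT$ is the quantum torus with basis $X^aY^b$ and relations $Y^{-b}X^a=q^{\langle a,b\rangle}X^aY^{-b}$.
\end{enumerate}

The centraliser of $T_1,\dots,T_{n-1}$ in $\cH_\cO$ preserves $\cO[\Lambda]^{S_n}$. We denote the resulting algebra of operators on $\K[\Lambda]^{S_n}$ by $\cS_\cO$. Let
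$$
\mathbf e=\sum_{u\in S_n}t^{l(u)/2}T_u\Big/\sum_{u\in S_n}t^{l(u)}\in\cH_\K
$$
be the symmetrising idempotent, where $l$ is the length function. By faithfulness, we may identify the operator defined by an element $x$ of the centraliser with $x\mathbf e=\mathbf ex$. Both $\tau$ and $*$ preserve the centraliser and fix $\mathbf e$, so they act on $\cS_\cO$. We have $\cA\subset\cS_\K$, and $\cS_\cO=\mathbf e\cH_\cO\mathbf e$ whenever $\mathbf e\in\cH_\cO$. We also need the automorphism
$$
\tau'(x)=\big(\tau^{-1}(x^*)\big)^* .
$$

\begin{lemma}\label{lem:equiv}
The algebra $\cA$ is stable under $*$, $\tau^{\pm1}$ and $\tau'^{\pm1}$. For $x\in\cA$ we have
$$
\pi(\tau x)=G\pi(x)G^{-1},\qquad \pi(\tau'x)=G'\pi(x)G'^{-1}.
$$
\end{lemma}

\begin{proof}
The anti-involution exchanges the generators $e_r$ and $D_r$, so it preserves $\cA$. For a symmetric Laurent polynomial $F$ in $r$ variables, put
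$$
D_r[F]=\sum_{|J|=r}F\big((X_j)_{j\in J}\big)V_J\,\Theta^{\eps_J}.
$$
For $m\in\Z\setminus\{0\}$, let $\ps_m=X_1^m+\dots+X_n^m$, and let $\ps_m'$ be the corresponding power sum in $r$ variables. The shift $\Theta^{\eps_J}$ multiplies $X_j$ by $q^{1-r/n}$ if $j\in J$ and by $q^{-r/n}$ otherwise. Hence
$$
q^{mr/n}D_r[F]\,\ps_m-\ps_m\,D_r[F]=(q^m-1)D_r[F\ps_m'].
$$
By induction, $D_r[F]\in\cA$ whenever $F$ is a polynomial in the $\ps'_m$. This covers the product of the $r$ variables and its inverse. Thus the operators \eqref{tauD} belong to $\cA$, which proves the first assertion.

The ratio of the diagonal entries of $G$ at $\mu$ and at $\mu+\eps_J$ is $q^{-\langle\omega_r,\omega_r\rangle/2}X^{-\eps_J}(\xi_\mu)$. Together with \eqref{tauD}, this gives the formula for $\pi(\tau x)$ on the generators, and hence on $\cA$. Next, by \eqref{Psi}, the map $F\mapsto F^\sharp=\Psi F^{\mathsf T}\Psi^{-1}$ is an anti-involution of $\End(\cV)$ that exchanges $\pi(e_r)$ and $\pi(D_r)$. Consequently $\pi(x^*)=\pi(x)^\sharp$. Since $G^\sharp=G'$, we conclude that
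$$
\pi(\tau'x)=\big(G^{-1}\pi(x)^\sharp G\big)^\sharp=G'\pi(x)G'^{-1}.
$$
\end{proof}

\subsection{Invariant integral forms}
For $\zeta\in\C^\times$, let $\cO_\zeta\subset\K$ be the ring of rational functions regular at $\zeta$, and put
$$
\cA_\zeta=\cA\cap\cS_{\cO_\zeta},\qquad \cL_\zeta=\pi(\cA_\zeta).
$$

\begin{proposition}\label{prop:order}
The $\cO_\zeta$-algebra $\cL_\zeta$ is free of rank $N^2$, spans $\End(\cV)$ over $\K$, and is stable under all $\Ad G_\phi$. Consequently, the characteristic polynomial of $\Ad G_\phi$ has coefficients in $\C[z^{\pm1}]$.
\end{proposition}

\begin{proof}
The image of $\cO_\zeta[\Lambda]^{S_n}$ under \eqref{res} spans $\cV$ and, by \eqref{coords}, lies in $\cO_\zeta^N$. Since $\cO_\zeta$ is a principal ideal domain, this image is free of rank $N$. It is preserved by $\cL_\zeta$, which is therefore finitely generated and free. As $\cA_\zeta$ contains the generators of $\cA$, Lemma~\ref{lem:onto} shows that $\cL_\zeta$ spans $\End(\cV)$. Stability follows from Lemma~\ref{lem:equiv}. In a basis of $\cL_\zeta$, the matrix of $\Ad G_\phi$ is thus regular at $\zeta$. Hence so is its characteristic polynomial, for every $\zeta\in\C^\times$.
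\end{proof}

\subsection{The non-interacting point}
From now on we fix $M_0\in\{1,\dots,n\}$, which will be the residue of the level modulo $n$, and choose
\begin{equation}\label{M}
M=(2n^3+1)M_0,\qquad h=2nM_0,\qquad z_0=e^{2\pi\mathrm{i}/h}.
\end{equation}
Then $M=n^2h+M_0$ and $z_0^M=z_0^{M_0}=\eta$. Thus $t^{1/2}=1$ at $z=z_0$. Writing $\hbar=z-z_0$, we consider the complex algebra
$$
B=\cL_{z_0}/\hbar\cL_{z_0},\qquad \dim B=N^2 .
$$

Let $\cT$ be the quantum torus of (H4) at $z=z_0$. Its basis $W(a,b)=q^{\langle a,b\rangle/2}X^aY^{-b}$ satisfies
\begin{equation}\label{W}
W(a,b)W(a',b')=z_0^{\,n\langle a',b\rangle-n\langle a,b'\rangle}\,W(a+a',b+b').
\end{equation}
We identify $\Lambda\oplus\Lambda$ with $\Lambda\otimes\Z^2$. Then $S_n\times\SL_2(\Z)$ acts on $\cT$ by automorphisms that permute the $W(v)$. From (H3) we find
$$
W(a,b)^*=W(b,a),\qquad \tau W(a,b)=W(a-b,b),\qquad \tau'W(a,b)=W(a,a+b).
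$$
In other words, $\tau$ and $\tau'$ act as the matrices $\bar\sa$ and $\bar\tb$ of \eqref{ab}. We set
$$
R=\cT^{S_n},\qquad \ps_y=\sum_{j=1}^nW(\eps_j\otimes y)\in R\quad(y\in\Z^2).
$$
An element $\gamma\in\SL_2(\Z)$ sends $\ps_y$ to $\ps_{\gamma y}$.

\begin{lemma}\label{lem:quot}
There is a surjective algebra homomorphism $R\to B$ that intertwines the action of $\bar\phi$ with that of $\Ad G_\phi$, for every word $\phi$.
\end{lemma}

\begin{proof}
Write $\cS=\cS_{\cO_{z_0}}$. The denominator of $\mathbf e$ equals $n!$ at $z_0$, so $\mathbf e\in\cH_{\cO_{z_0}}$. By (H1) and (H4),
$$
\cS/\hbar\cS=\mathbf e(\cT\rtimes S_n)\mathbf e\cong R .
$$
Since $\cA$ is a $\K$-subspace, we have $\cA_{z_0}\cap\hbar\cS=\hbar\cA_{z_0}$. Hence $\cA_{z_0}/\hbar\cA_{z_0}$ is an $\SL_2(\Z)$-stable subalgebra of $R$. It maps onto $B$, equivariantly by Lemma~\ref{lem:equiv}. It contains the power sums $\ps_{(m,0)}=\sum_jX_j^m$, and therefore all $\ps_y$.

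It remains to see that the $\ps_y$ generate $R$. We follow the classical argument for multisymmetric functions. For $s\leq n$ and $y_1,\dots,y_s\in\Z^2$, let $\Sigma(y_1,\dots,y_s)$ be the sum of $W(\eps_{j_1}\otimes y_1+\dots+\eps_{j_s}\otimes y_s)$ over all tuples of distinct indices. These elements span $R$. Expand $\ps_{y_1}\cdots\ps_{y_s}$ by means of \eqref{W}. The scalar attached to a tuple $(j_1,\dots,j_s)$ depends only on which indices coincide. Hence the product is a non-zero multiple of $\Sigma(y_1,\dots,y_s)$ plus a combination of such sums with fewer arguments. Induction on $s$ completes the proof.
\end{proof}

In particular, $\SL_2(\Z)$ acts on $B$. The next proposition is the main step.

\begin{proposition}\label{prop:main}
The action of $\SL_2(\Z)$ on $B$ is the restriction, along the diagonal map, of an algebraic representation of $\SL_2(\Z/h\Z)\times\SL_2(\C)$. The factor $\SL_2(\C)$ acts non-trivially.
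\end{proposition}

\begin{proof}
Since $n\langle\Lambda,\Lambda\rangle\subset\Z$ and $z_0^h=1$, formula \eqref{W} gives
\begin{equation}\label{central}
W(v)W(hv')=W(v+hv')=W(hv')W(v),\qquad v,v'\in\Lambda\otimes\Z^2 .
\end{equation}
Thus the $W(hv)$ span a central subalgebra $\cZ\cong\C[\Lambda]\otimes\C[\Lambda]$, over which $\cT$ is free of rank $h^{2(n-1)}$. Let $\fm\subset\cZ$ be the maximal ideal generated by all $W(hv)-1$. Let $\fn\subset\fm$ be the ideal generated by the $S_n$-invariant elements
\begin{equation}\label{gens}
\ps_{(hm,0)}-n,\qquad \ps_{(0,hm)}-n,\qquad m=1,\dots,n-1 .
\end{equation}
The first $n-1$ power sums generate $\C[\Lambda]^{S_n}$, over which $\C[\Lambda]$ is free of rank $n!$. Moreover, the identity of the torus is an $S_n$-orbit by itself. It follows that $\cZ/\fn$ is a local algebra of dimension $n!^2$. In particular, $\fn$ contains a power of $\fm$, and
\begin{equation}\label{dimbound}
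\dim\cT/\fn\cT=h^{2(n-1)}n!^2 .
\end{equation}

We first show that the elements \eqref{gens} are nilpotent in $B$. At $z=z_0$, each $X_j(\xi_\mu)$ equals $z_0^{2n\mu_j}$, which is an $h$-th root of unity. Hence $x=\pi(\sum_jX_j^{hm}-n)\in\cL_{z_0}$ is a diagonal matrix with entries in $\hbar\cO_{z_0}$. The Cayley--Hamilton theorem gives $x^N\in\hbar\cL_{z_0}$. This settles the first family in \eqref{gens}, and the second is its image under an element of $\SL_2(\Z)$.

By averaging over $S_n$, every element of $(\fn^d\cT)^{S_n}$ is an $R$-linear combination of products of $d$ elements of \eqref{gens}. For large $d$, it therefore maps to zero in $B$. Choosing $s$ with $\fm^s\subset\fn^d$, we find that $R\to B$ factors through
$$
R_s=(\cT/\fm^s\cT)^{S_n}.
$$

Next, we describe $R_s$. Put $\overline\cT=\cT/\fm\cT$, and let $F_s$ be the symmetric algebra of $E\otimes_\R\C^2$ modulo terms of degree at least $s$. The formula
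\begin{equation}\label{exp}
W(v)\mapsto\overline{W(v)}\otimes\exp(v)
\end{equation}
defines an $S_n\times\SL_2(\Z)$-equivariant algebra homomorphism $\cT\to\overline\cT\otimes F_s$. It induces an isomorphism $\cZ/\fm^s\cong1\otimes F_s$, and hence it is surjective. Comparing dimensions, we obtain $\cT/\fm^s\cT\cong\overline\cT\otimes F_s$. By \eqref{central}, the action of $\SL_2(\Z)$ on $\overline\cT$ factors through $\SL_2(\Z/h\Z)$. Its action on $F_s$ extends algebraically to $\SL_2(\C)$. So the product of these two groups acts on $R_s$.

The image of $\SL_2(\Z)$ in this product is Zariski dense, because reduction modulo $h$ is surjective and its kernel is Zariski dense in $\SL_2(\C)$. The kernel of $R_s\to B$ is stable under $\SL_2(\Z)$, and therefore under the whole product. This proves the first assertion.

Finally, suppose that $\SL_2(\C)$ acts trivially on $B$. Under \eqref{exp}, the element $\ps_{hy}-n$ becomes
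$$
1\otimes\sum_{d=1}^{s-1}\frac{h^d}{d!}\sum_{j=1}^n(\eps_j\otimes y)^d .
$$
The inner sum is an equivariant homogeneous polynomial of degree $d$ in $y\in\C^2$. Its values lie in a quotient of the non-trivial irreducible representation $\Sym^d\C^2$, so they map to zero in $B$. Hence all elements \eqref{gens} vanish in $B$, and $B$ is a quotient of $(\cT/\fn\cT)^{S_n}$. By \eqref{dimbound}, this implies $N\leq h^{n-1}n!$. However, $M>n^2h$ gives
$$
N>\frac{M^{n-1}}{(n-1)!}>h^{n-1}\frac{n^{2(n-1)}}{(n-1)!}\geq h^{n-1}n!,
$$
a contradiction.
\end{proof}

Let $w=w(n,M_0)\geq1$ be the highest weight of $\SL_2(\C)$ on $B$. If $\phi$ is pseudo-Anosov, then the moduli of its eigenvalues on $B$ are the numbers $\dil(\phi)^m$, with $m$ running over the weights of $B$. In particular, its spectral radius on $B$ is $\dil(\phi)^w$.

\subsection{Infinite order at large levels}
Given a level $k$, we take $M_0\in\{1,\dots,n\}$ with $M_0\equiv k\pmod n$ and define $M$ by \eqref{M}. Then $M\equiv k\pmod n$. The representation $Q_k$ of Subsection~\ref{subsec:quantum}, with boundary label $(k-M)\omega_1$, is thus defined for every $k\geq2n^4+n$.

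\begin{theorem}\label{thm}
For every $n\geq2$, the quantum $\SU(n)$ representations $Q_k$ of the one-holed torus have the following properties.
\begin{enumerate}
\item There is a constant $C_n$ such that, for every pseudo-Anosov word $\phi$ of length $\ell$ in $\sa^{\pm1},\tb^{\pm1}$, the element $Q_k(\phi)$ has infinite order for all $k\geq C_n\ell(\log\ell)^2$.
\item For every $H\geq1$ there is $k_0(n,H)$ such that $Q_k(\phi)$ has infinite order for all $k\geq k_0(n,H)$ and all pseudo-Anosov $\phi$ with twist exponents at most $H$.
\item There are Galois conjugates $Q_k'$ of $Q_k$ such that, for every pseudo-Anosov $\phi$, the spectral radius of $\Ad Q_k'(\phi)$ tends to $\dil(\phi)^{w(n,M_0)}$ as $k\to\infty$ with $k\equiv M_0\pmod n$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are only $n$ residue classes, so we may fix $M_0$.

For the first part, choose an even multiple $j$ of the order of $\SL_2(\Z/h\Z)$ with $2^j>2N^2$. Choose $c\geq1$ bounding the orders of the poles at $0$ and $\infty$ of the entries of $G^{\pm1}$ and $G'^{\pm1}$. Neither number depends on $\phi$ or $k$. By Proposition~\ref{prop:order},
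$$
f(z)=\tr\Ad G_\phi^j=\tr\big(G_\phi^j\big)\tr\big(G_\phi^{-j}\big)
$$
is a Laurent polynomial. Its exponents are at most $2cj\ell$ in absolute value. The number $f(z_0)$ is the trace of $\bar\phi^j$ on $B$. The matrix $\bar\phi^j$ is trivial modulo $h$ and has the positive eigenvalues $\dil(\phi)^{\pm j}$. Proposition~\ref{prop:main} therefore expresses $f(z_0)$ as a sum of positive terms, one of which is $\dil(\phi)^{jw}$. Hence the maximum $\|f\|$ of $|f|$ on the unit circle exceeds $2N^2$.

By Bernstein's inequality, the derivative of $f$ along the circle is bounded by $2cj\ell\|f\|$. Suppose that
\begin{equation}\label{threshold}
\kappa/(\log\kappa)^2\geq4c_0cj\ell .
\end{equation}
Applying Lemma~\ref{lem:dense} to a point where $|f|$ is maximal, we find $\zeta\in\Omega_k$ with $|f(\zeta)|\geq\|f\|/2>N^2$. The $N^2$ eigenvalues of $\Ad G_\phi(\zeta)$ cannot then all be roots of unity. By Proposition~\ref{prop:spec}, $Q_k(\phi)$ has infinite order. Since $\ell\geq2$, condition \eqref{threshold} holds for all $k\geq C_n\ell(\log\ell)^2$ if $C_n$ is large enough.

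For the second part, we may assume that $\phi$ is the word \eqref{normal}. Indeed, the centre of $\Gamma$ is generated by $(\sa\tb)^3$, whose square is the boundary twist and acts by a scalar. We use the following theorem of Bochi and Gourmelon \cite[Theorem B]{BG}. Given a finite set of invertible real matrices and an index $i$, consider the ratio of the $(i+1)$-st to the $i$-th singular value of a product of $s$ of them. This ratio decays exponentially in $s$, uniformly over all products, if and only if the set has a strictly invariant multicone of index $i$. The latter condition is open, so the decay persists under small perturbations of the set.

Give $B$ a Hermitian inner product invariant under $\SL_2(\Z/h\Z)\times\SU(2)$. The singular values of $\gamma\in\SL_2(\Z)$ on $B$ are then the powers $\|\gamma\|^m$ of its operator norm on $\C^2$, with $m$ running over the weights. Each matrix $\bar\sa^{-a}\bar\tb^{b}$ with $a,b\geq1$ is entrywise at least $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so a product of $s$ of them has norm at least $2^s$. Regard $B$ as a real vector space, and let $i$ be the real dimension of its weight space of weight $w$. As $w\geq1$, there are lower weights, and the above ratio is at most $2^{-s}$.

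In a basis of $\cL_{z_0}$, the finitely many matrices $\Ad(G^{-a}G'^{b})$ with $1\leq a,b\leq H$ are continuous at $z_0$. The exponential decay therefore holds for every $z$ in a neighbourhood of $z_0$ that depends only on $n$, $M_0$ and $H$. Applying it to the powers of $\phi$, we see that $\Ad G_\phi$ has eigenvalues of different moduli at each such $z$. By Lemma~\ref{lem:dense}, this neighbourhood meets $\Omega_k$ for all large $k$. Proposition~\ref{prop:spec} gives the claim.

For the third part, choose $z_k\in\Omega_k$ with $z_k\to z_0$, and put $Q_k'(\phi)=G_\phi(z_k)$. By Proposition~\ref{prop:order}, the characteristic polynomial of $\Ad Q_k'(\phi)$ converges to that of $\bar\phi$ on $B$. Hence its spectral radius converges to $\dil(\phi)^w$.
\end{proof}

The exponent $w$ does not depend on $\phi$, so it can be read off from the single class $\sa^{-1}\tb$, whose stretch factor is $(3+\sqrt5)/2$. The third part thus determines every stretch factor from the quantum representations.

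The first two parts are close to best possible. For any boundary label, the ratios of the eigenvalues of $T$ are powers of $\zeta_k$, so $\sa^{2n\kappa}$ acts trivially. The pseudo-Anosov word $\sa^{-2n\kappa}\tb$, of length $2n(k+n)+1$, therefore has finite order at level $k$ for every label. Hence the threshold in the first part cannot be $o(\ell)$, and the one in the second part must depend on $H$.

\begin{corollary}\label{cor}
Let $\phi$ be a mapping class of a compact connected oriented surface $\Sigma$, fixing the boundary pointwise. Assume one of the following.
\begin{enumerate}
\item $\Sigma$ has genus one and non-empty boundary, and $\phi$ acts by a hyperbolic matrix on the first homology of the torus obtained by capping off the boundary.
\item A power of $\phi$ preserves a one-holed torus $\Sigma'\subset\Sigma$, whose boundary does not bound a disc, and is pseudo-Anosov on $\Sigma'$.
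\end{enumerate}
Then, for every $n\geq2$ and all large $k$, the class $\phi$ has infinite order in the level $k$ quantum $\SU(n)$ representation for some labelling of $\partial\Sigma$.
\end{corollary}

\begin{proof}
We use the axioms of a modular functor \cite{Tur}, and write $U$ for the label $(k-M)\omega_1$. In the first case, give one boundary component the label $U$ and the others the trivial label. The representation is then the pull-back of $Q_k$ under capping off the other components, and Theorem~\ref{thm} applies.

In the second case, let $\Sigma''$ be the complement of $\Sigma'$, with the common boundary labelled dually to $U$. Its representation space is non-zero for a suitable labelling of $\partial\Sigma$. If $\partial\Sigma\neq\emptyset$, we label one component by $U$ and the others trivially. If $\Sigma$ is closed, then $\Sigma''$ has positive genus, and its space contains that of a one-holed torus with the same label, which has dimension $N$. By factorisation along $\partial\Sigma'$, a power of $\phi$ acts on a direct summand of the space of $\Sigma$ as $Q_k(\phi')\otimes F$, where $\phi'$ is pseudo-Anosov and $F$ is invertible. A tensor product of invertible matrices is scalar only if both factors are scalar. The claim now follows from Theorem~\ref{thm}.
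\end{proof}

\section{Discussion}\label{sec:discussion}
We have proved the Andersen--Masbaum--Ueno conjecture for the one-holed torus, for all groups $\SU(n)$ and with no arithmetic condition on the level. The lattice model supplied a family of fixed dimension, the truncation kept it a quotient of the polynomial representation, and the self-duality identified the action of the second Dehn twist on the observables.

Several questions remain. Our argument shows that the exponent $w(n,M_0)$ is positive but does not evaluate it, and the value of $M$ in \eqref{M} was chosen only to make the dimension count easy. We expect that the theory of rational Cherednik algebras \cite{BEG} gives the full character of $B$. We do not know whether the logarithmic factor in the first part of Theorem~\ref{thm} can be removed, or whether $k_0(n,H)$ can be taken nearly linear in $H$. For tori with several boundary components, Corollary~\ref{cor} says nothing about pseudo-Anosov classes whose action on the homology of the closed torus is not hyperbolic. Finally, the identification \eqref{kir} is special to type $A$, so other gauge groups require a different starting point.

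\begin{thebibliography}{99}

\bibitem{AMU}
J.E.~Andersen, G.~Masbaum and K.~Ueno,
\emph{Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$},
Math.~Proc.~Cambridge Philos.~Soc.~\textbf{141} (2006) 477--488.

\bibitem{BEG}
Yu.~Berest, P.~Etingof and V.~Ginzburg,
\emph{Finite-dimensional representations of rational Cherednik algebras},
Int.~Math.~Res.~Not.~(2003) 1053--1088.

\bibitem{BG}
J.~Bochi and N.~Gourmelon,
\emph{Some characterizations of domination},
Math.~Z.~\textbf{263} (2009) 221--231.

\bibitem{Che03}
I.~Cherednik,
\emph{Double affine Hecke algebras and difference Fourier transforms},
Invent.~Math.~\textbf{152} (2003) 213--303; arXiv:math/0110024.

\bibitem{Che04}
I.~Cherednik,
\emph{Diagonal coinvariants and double affine Hecke algebras},
Int.~Math.~Res.~Not.~(2004); arXiv:math/0305245.

\bibitem{Che05}
I.~Cherednik,
Double Affine Hecke Algebras,
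London Math.~Soc.~Lecture Note Ser.~319, Cambridge University Press, 2005.

\bibitem{Det}
R.~Detcherry,
\emph{The Andersen--Masbaum--Ueno conjecture for the derived subgroup of the Johnson kernel},
preprint (2026); arXiv:2603.29397.

\bibitem{DK}
R.~Detcherry and E.~Kalfagianni,
\emph{Quantum representations and monodromies of fibered links},
Adv.~Math.~\textbf{351} (2019); arXiv:1711.03251.

\bibitem{vDV}
J.F.~van Diejen and L.~Vinet,
\emph{The quantum dynamics of the compactified trigonometric Ruijsenaars--Schneider model},
Commun.~Math.~Phys.~\textbf{197} (1998) 33--74.

\bibitem{EJ}
J.K.~Egsgaard and S.F.~J{\o}rgensen,
\emph{The homological content of the Jones representations at $q=-1$},
J.~Knot Theory Ramifications \textbf{25} (2016); arXiv:1402.6059.

\bibitem{GH}
T.F.~G\"orbe and M.A.~Halln\"as,
\emph{Quantization and explicit diagonalization of new compactified trigonometric Ruijsenaars--Schneider systems},
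J.~Integrable Syst.~\textbf{3} (2018).

\bibitem{Iwa}
H.~Iwaniec,
\emph{On the problem of Jacobsthal},
Demonstratio Math.~\textbf{11} (1978) 225--231.

\bibitem{Kir}
A.A.~Kirillov Jr.,
\emph{On an inner product in modular tensor categories},
J.~Amer.~Math.~Soc.~\textbf{9} (1996) 1135--1169.

\bibitem{Mac}
I.G.~Macdonald,
Symmetric Functions and Hall Polynomials,
second edition, Oxford University Press, 1995.

\bibitem{MS}
J.~March\'e and R.~Santharoubane,
\emph{Asymptotics of quantum representations of surface groups},
Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~\textbf{54} (2021); arXiv:1607.00664.

\bibitem{San12}
R.~Santharoubane,
\emph{Limits of the quantum $SO(3)$ representations for the one-holed torus},
J.~Knot Theory Ramifications \textbf{21} (2012); arXiv:1202.1813.

\bibitem{San17}
R.~Santharoubane,
\emph{Action of $\mathrm{M}(0,2n)$ on some kernel spaces coming from $\mathrm{SU}(2)$-TQFT},
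J.~London Math.~Soc.~\textbf{95} (2017); arXiv:1606.02568.

\bibitem{Tur}
V.G.~Turaev,
Quantum Invariants of Knots and 3-Manifolds,
de Gruyter, Berlin, 1994.

\end{thebibliography}
\end{document}
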